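\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\phid}{\phi^\dag}

\begin{document}

\title{Thermodynamics of Bose gases up to the Tonks-Girardeau limit from an on-shell hydrodynamic renormalization flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed flow equation for the zero-temperature equation of state of a Bose gas is obtained by projecting the functional renormalization group on the stationary points of a hydrodynamic action. It has no adjustable parameters. The stiffness equals the density and the microscopic and macroscopic sound velocities coincide by construction. In one dimension, where earlier flows from the microscopic action fail at strong coupling, the equation has a closed-form fixed point with the exact Tonks-Girardeau energy and the exact scaling exponents of all $N$-body contact couplings. It also gives the exact energy of the Calogero-Sutherland gas. For a quadratic truncation we prove that the flow reaches the physical limit at every repulsive coupling, and we enclose its Luttinger parameter between algebraic bounds. These lie within about $2\%$ of the Bethe-ansatz values at couplings spanning the crossover. The same truncation yields the exact leading corrections to mean-field theory in one, two and three dimensions.
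\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The ground state of a repulsive Bose gas is a standard test for many-body methods. At weak coupling its energy follows from the zero-point motion of Bogoliubov quasiparticles \cite{LHY}. Higher orders contain infrared (IR) divergences that cancel in observables \cite{GN}, and these are avoided by using the density and phase as variables, as in Popov's hydrodynamic theory \cite{Popov}.

The test is hardest in one dimension. As the ratio $\gamma$ of interaction strength to density grows, the system changes from a quasi-condensate to the Tonks-Girardeau (TG) gas, which has the thermodynamics of free fermions \cite{Girardeau}. It remains a Luttinger liquid throughout \cite{Haldane}, with a parameter $K$ that falls from infinity to one. The Bethe ansatz gives $K$ at every coupling \cite{LL}, so a method that does not use integrability can be checked far outside perturbation theory.

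Renormalization group treatments have not passed this test. The momentum-shell approach \cite{FH,KS} finds the free-fermion fixed point and the law $\mu\propto n^2$, but it leaves the prefactor undetermined \cite{Kolomeisky}, and an expansion around two dimensions \cite{SSS} only approximates it. The functional renormalization group (FRG) \cite{Wetterich} with Cartesian fields describes the Luttinger liquid at weak coupling and breaks down at strong coupling \cite{DS}. Its bosonized version takes the initial Luttinger parameter as an input \cite{DD}.

The closest work to ours is that of Isaule, Birse and Walet \cite{IBW}, whose fields interpolate between Cartesian and amplitude-phase (AP) forms during the flow. They obtain good thermodynamics for weakly interacting gases in one, two and three dimensions. In one dimension, however, their flow becomes unstable at $\gamma\approx5$. Other values of their interpolation parameter allow it to continue, but then the TG energy and sound velocity are about $50\%$ too large. Their stiffness also falls below the density, in conflict with Galilean invariance. Recent FRG work has dealt with vortices and the superfluid transition in two dimensions \cite{Chen,RBR}. In one dimension, Hamiltonian flow equations reach moderate couplings \cite{VH}, and a recent two-particle-irreducible scheme is restricted to weak ones \cite{Zhang}. We know of no FRG calculation that starts from the boson action and arrives at the TG equation of state.

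Here we construct such a flow. Instead of expanding an effective potential at one chemical potential, we follow the whole equation of state, and we evaluate the flow at each density with the chemical potential that makes that density stationary. The resulting equation, Eq.~(\ref{eq:flow}), has the TG gas as an exact fixed point, Eq.~(\ref{eq:TG}). A quadratic truncation of it can be controlled analytically for all $\gamma$, with the result given in Eq.~(\ref{eq:main}). As usual in the FRG, the ansatz is an approximation with no small parameter at strong coupling. Our proofs concern the solutions of the flow equations, which we then compare with exact results. Neither the Bethe ansatz nor the Bose-Fermi mapping is used as an input.

Section~\ref{sec:Action} introduces the ansatz, and Sec.~\ref{sec:Flow} derives the flow and its truncation. Sections~\ref{sec:Thermo} and \ref{sec:IC} cover the thermodynamic relations and the initial conditions. The results are in Sec.~\ref{sec:Results}, with the longer proofs in two appendices.

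\section{Effective action}
\label{sec:Action}

We work at zero temperature in $d=1,2,3$ dimensions, with $\hbar=m=1$. The Euclidean action is
\begin{equation}
\mathcal S=\int_x\left[\phid\left(\partial_\tau-\frac{\nabla^2}{2}-\mu\right)\phi+\frac g2(\phid\phi)^2\right],\qquad g>0,
\end{equation}
with an ultraviolet cutoff $\Lambda$. A frequency-independent regulator $R_k(q)$ is added to the kinetic energy to suppress modes with $q<k$. The effective action then obeys \cite{Wetterich}
\begin{equation}
\partial_k\Gamma_k=\frac12\tr\left[\partial_kR_k\,(\Gamma_k^{(2)}+R_k)^{-1}\right],\qquad \Gamma_\Lambda=\mathcal S .
\label{eq:W}
\end{equation}

Our ansatz contains a single running function, the energy density $e_k(n)$:
\begin{align}
\Gamma_k&=\int_x\left[\phid\left(\partial_\tau-\frac{\nabla^2}{2}-\mu\right)\phi+e_k(\phid\phi)\right]\nonumber\\
&=\int_x\left[in\,\partial_\tau\vartheta+\frac n2(\nabla\vartheta)^2+\frac{(\nabla n)^2}{8n}+e_k(n)-\mu n\right],
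\label{eq:ansatz}
\end{align}
where $\phi=\sqrt n\,e^{i\vartheta}$. Since $n$ is conjugate to $\mu$, it represents the total density, and no condensate density appears. The stiffness is $\rho_s=n$, and the squared velocity of the phonon pole is
\begin{equation}
w=n\,e_k''(n).
\end{equation}
This is also the squared macroscopic sound velocity, $n\,\partial\mu/\partial n$. Both relations are Ward identities of the exact theory at $k=0$ \cite{GN}, and the ansatz imposes them at every scale. It is well known that the equation of state fixes the low-energy action in this way \cite{Popov,Son}. Our approximation is to use Eq.~(\ref{eq:ansatz}), with its bare gradient terms, for the modes at $q=k$.

\section{Superfluid phase}
\label{sec:Flow}

\subsection{On-shell flow equation}

Fluctuations about a uniform background of density $n$ have the frequency
\begin{equation}
\omega^2=(E+\Delta)(E+\Delta+2w),\qquad E=\frac{q^2}{2}+R_k(q),\qquad \Delta=e_k'(n)-\mu .
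\end{equation}
The right-hand side of Eq.~(\ref{eq:W}) depends on $\mu$ through $\Delta$, whereas $\partial_ke_k(n)$ does not. A projection must therefore be chosen.

The usual local potential approximation holds $\mu$ fixed. The flow of $e_k''$ then contains $\partial_\Delta^2\omega=-w^2/\omega^3$, which is IR singular for $d\le3$ and drives the Cartesian quartic coupling to zero. We instead set
\begin{equation}
\mu=e_k'(n)
\end{equation}
separately for each $n$. Every background then solves the equation of motion, $\Delta$ vanishes identically, and the singular term never arises. At a stationary point the Hessian transforms as a tensor, so $\omega$ is the same for Cartesian, AP and interpolating fields. The idea of discarding terms that vanish on shell also underlies the essential renormalization group \cite{BZF}.

With $\Delta=0$, the frequency integral in Eq.~(\ref{eq:W}) gives the Bogoliubov occupation number,
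\begin{equation}
\partial_ke_k=\int\!\frac{\dd^dq}{(2\pi)^d}\,\frac{\partial_kR_k}{2}\left(\frac{E+w}{\omega}-1\right)
=\int\!\frac{\dd^dq}{(2\pi)^d}\,\frac{\partial_kR_k}{2}\,\frac{\partial}{\partial E}\left(\omega-E-w\right).
\end{equation}
The term $-1$ comes from the normal ordering of the coherent-state path integral. We use a sharp cutoff \cite{WH}, so $R_k(q)$ drops from infinity to zero as $k$ is lowered through $q$. Because $\omega-E-w$ vanishes as $E\to\infty$, we obtain
\begin{equation}
\partial_ke_k=\frac{v_d}{2}k^{d-1}\left(\frac{k^2}{2}+w-\omega_k\right),\qquad \omega_k=\sqrt{k^4/4+k^2w},
\end{equation}
where $v_1=1/\pi$, $v_2=1/2\pi$ and $v_3=1/2\pi^2$. We define a velocity $u\ge0$ by $\omega_k=k^2/2+ku$. The flow then takes the form
\begin{equation}
\partial_ke_k=\frac{v_d}{2}\,k^{d-1}u^2,\qquad u^2+ku=w=n\,e_k''(n).
\label{eq:flow}
\end{equation}

If Eq.~(\ref{eq:flow}) is differentiated twice and $e_k'''$ and $e_k''''$ are dropped, it reduces in $d=2$ to the zero-temperature flow of the coupling found by Chen \cite{Chen}, with the gradient factors there set to one. The higher derivatives are essential at strong coupling.

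\subsection{Gaussian and Goldstone regimes}

The variable $u$ connects the two regimes of the flow. In the Gaussian regime, $k^2\gg4w$, we have $u\simeq w/k$. In the Goldstone regime, $k^2\ll4w$, it tends to the sound velocity.

At fixed $k$, small densities lie in the Gaussian regime. Inserting $e_k=g_kn^2/2+O(n^3)$ in Eq.~(\ref{eq:flow}) gives
\begin{equation}
\partial_k\,g_k^{-1}=-v_dk^{d-3},
\label{eq:gk}
\end{equation}
which is the exact ladder equation for two particles in vacuum. It follows that $n=ku/g_k+O(u^2)$.

At finite density Eq.~(\ref{eq:flow}) implies
\begin{equation}
\partial_kw=\frac{v_d}{2}k^{d-1}\,n\,\partial_n^2u^2 .
\label{eq:wflow}
\end{equation}
The Taylor coefficients of this equation at $n=0$ obey a closed triangular hierarchy. As a partial differential equation, however, it is a backward diffusion for decreasing $k$, and we do not claim that it can be solved for general initial data. To cover all densities we truncate it.

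We regard $n$ as a function of $u$ at fixed $k$, and write $n'=\partial_un$. Then $\partial_nw=(2u+k)/n'$ and $\frac12\partial_n^2u^2=(u/n')'/n'$, so Eq.~(\ref{eq:wflow}) is equivalent to
\begin{equation}
-\partial_kn\big|_w=v_dk^{d-1}\frac{n}{2u+k}\left(\frac{u}{n'}\right)' .
\label{eq:hodo}
\end{equation}
We now write
\begin{equation}
n=\bar n+Bu^2,\qquad \bar n=\frac{ku}{g_k},
\end{equation}
and neglect the $u$ derivatives of $B$ on the right-hand side of Eq.~(\ref{eq:hodo}). This is the lowest polynomial order in $u$ that contains the bare action, for which $B=1/g$. It gives $un'=2n-\bar n$ and $(u/n')'=u\bar n/(2n-\bar n)^2$, and hence
\begin{equation}
-\partial_kn\big|_w=v_dk^{d-1}\frac{u}{2u+k}\,\Phi\!\left(\frac{\bar n}{n}\right),\qquad
\Phi(\xi)=\frac{\xi}{(2-\xi)^2}.
\label{eq:ode}
\end{equation}
Here $u=\sqrt{w+k^2/4}-k/2$ and $\bar n$ are known functions of $k$. For each $w$, the truncated flow is a single ordinary differential equation, with $n=w/g$ at $k=\Lambda$.

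\section{Thermodynamics}
\label{sec:Thermo}

At $k=0$, Eq.~(\ref{eq:ode}) gives the density at which the sound velocity equals $c=\sqrt w$. As in Ref.~\cite{IBW}, we obtain the remaining quantities by integrating from the vacuum:
\begin{equation}
\mu(n)=\int_0^n\frac{c^2(\nu)}{\nu}\,\dd\nu,\qquad P(n)=\int_0^nc^2(\nu)\,\dd\nu,\qquad \frac EN=\mu-\frac Pn .
\label{eq:thermo}
\end{equation}
We take these relations to define the equation of state of the truncated flow, so $c^2=\partial P/\partial n$ holds identically. In one dimension the Luttinger parameter is $K=\pi n/c$ \cite{Haldane}.

\section{Initial conditions and two-body scattering}
\label{sec:IC}

The only input is the two-body coupling. The truncated flow is regular whenever $\tilde g_k=v_dk^{d-2}g_k$ satisfies
\begin{equation}
0<\tilde g_k<1\qquad\text{for } 0<k\le\Lambda ,
\label{eq:cond}
\end{equation}
as we show in Appendix~\ref{app:exist}.

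\subsection{Three dimensions}

Requiring $g_{k=0}=4\pi a_{3D}$ in Eq.~(\ref{eq:gk}) gives
\begin{equation}
\frac1{g_k}=\frac{1}{4\pi a_{3D}}-\frac{k}{2\pi^2}.
\label{eq:g3}
\end{equation}
Condition (\ref{eq:cond}) holds for $\Lambda a_{3D}<\pi/4$.

\subsection{Two dimensions}

At a small negative energy $-\varepsilon$, the ladder sum is $T^{-1}=g^{-1}+\ln(\Lambda^2/\varepsilon)/4\pi$. The scattering length is defined by $4\pi T^{-1}=\ln(4/\varepsilon a_{2D}^2)-2\gamma_E$, where $\gamma_E$ is Euler's constant. Matching the two gives
\begin{equation}
\frac1{g_k}=\frac1{2\pi}\left[\ln\frac{2}{ka_{2D}}-\gamma_E\right],
\label{eq:g2}
\end{equation}
and Eq.~(\ref{eq:cond}) holds for $\Lambda a_{2D}<2e^{-\gamma_E-1}$.

\subsection{One dimension}

Here we can take $\Lambda\to\infty$ at fixed $g=-2/a_{1D}$, so that
\begin{equation}
\frac1{g_k}=\frac1g+\frac1{\pi k},\qquad \tilde g_k=\frac{g}{g+\pi k}.
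\label{eq:g1}
\end{equation}
Condition (\ref{eq:cond}) now holds at all finite $k$ for every $g>0$. The dimensionless coupling of the gas is $\gamma=g/n$.

\section{Results}
\label{sec:Results}

Under condition (\ref{eq:cond}), the solution of Eq.~(\ref{eq:ode}) extends to $k=0$ for every $w>0$. The final density increases strictly from zero to infinity with $w$. Each density therefore has a unique sound velocity and a finite, positive compressibility. These statements, and the dilute limits below, are proved in Appendix~\ref{app:exist}.

\subsection{Three dimensions}

As $c\to0$, the truncated flow gives
\begin{equation}
n=\frac{c^2}{4\pi a_{3D}}-\frac{2c^3}{\pi^2}+O(c^4\ln c).
\label{eq:n3}
\end{equation}
Inverting this and using Eq.~(\ref{eq:thermo}), we find with $y=(na_{3D}^3/\pi)^{1/2}$
\begin{equation}
\frac{c^2}{4\pi a_{3D}n}\simeq1+16y,\qquad
\frac{\mu}{4\pi a_{3D}n}\simeq1+\frac{32}{3}y,\qquad
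\frac{E/N}{2\pi a_{3D}n}\simeq1+\frac{128}{15}y,
\end{equation}
with errors of order $y^2\ln y$. These are the Lee-Huang-Yang coefficients \cite{LHY}, and the first applies to the phonon pole as well as to the compressibility.

\subsection{Two dimensions}

The corresponding result is
\begin{equation}
n=\frac{c^2}{4\pi}\left[\ln\frac{4}{c^2a_{2D}^2}-2\gamma_E-2+O\!\left(\frac1{|\ln c|}\right)\right].
\label{eq:n2}
\end{equation}
With $\ell=|\ln na_{2D}^2|$, this gives $D\equiv4\pi n/c^2=\ell+\ln\ell-\ln\pi-2\gamma_E-2+O(\ln\ell/\ell)$. Substituting $\nu=ne^{-s}$ in Eq.~(\ref{eq:thermo}) gives $\mu=4\pi n\int_0^\infty \dd s\,e^{-s}/(D+s)$ to the same accuracy. Hence
\begin{equation}
\frac{4\pi n}{\mu}=\ell+\ln\ell-\ln\pi-2\gamma_E-1+O\!\left(\frac{\ln\ell}{\ell}\right),
\end{equation}
which is the known expansion, including its constant \cite{Popov,MC}.

\subsection{One dimension}

\subsubsection{Tonks-Girardeau fixed point}

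We begin with the flow (\ref{eq:flow}) before the quadratic truncation. In one dimension it reads $\partial_ke_k=u^2/2\pi$, and it has the solution
\begin{equation}
e_k(n)=\frac{\pi^2n^3}{6}+\frac{\pi kn^2}{2},\qquad u=\pi n .
\label{eq:TG}
\end{equation}
Indeed, $\partial_ke_k=\pi n^2/2=u^2/2\pi$ and $ne_k''=\pi^2n^2+\pi kn=u^2+ku$. The two-body coupling of this solution is $g_k=\pi k$, which is Eq.~(\ref{eq:g1}) with $g=\infty$. At $k=0$ we obtain
\begin{equation}
\frac EN=\frac{\pi^2n^2}{6},\qquad \mu=\frac{\pi^2n^2}{2},\qquad c=\pi n,\qquad K=1 .
\end{equation}
These are the exact values for impenetrable bosons \cite{Girardeau}. The final action is the quintic functional of Ref.~\cite{KNSQ}, whose coefficient was taken there from the Bose-Fermi mapping. Since $B=0$, Eq.~(\ref{eq:TG}) also solves the truncated flow.

This solution attracts the flow from any repulsive bare action, order by order in the density. With $x=\pi n$, Eq.~(\ref{eq:wflow}) becomes $\partial_k(u^2+ku)=\frac12x\,\partial_x^2u^2$. Inserting $u=\sum_{p\ge1}u_p(k)\,x^pk^{1-p}$ and comparing powers of $x$ gives
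\begin{align}
k\partial_ku_1&=u_1^2-u_1,\nonumber\\
k\partial_ku_p&=\left[p(p+1)u_1+p-2\right]u_p+F_p(u_1,\dots,u_{p-1}),\qquad p\ge2.
\end{align}
The $F_p$ are polynomials, once derivatives of lower coefficients are replaced by their own flows. They vanish at $(1,0,\dots,0)$ because $u=x$ is a solution. For any $g>0$ we have $u_1=\tilde g_k\to1$ as $k\to0$. Suppose also that $u_2,\dots,u_{p-1}\to0$. Then $u_p$ obeys a linear equation whose source tends to zero and whose damping rate tends to $p^2+2p-2>0$. Thus $u_p\to0$, which completes the induction.

The linearized hierarchy is triangular. Its eigenvalue for the $N$-body coupling, $N=p+1$, is therefore
\begin{equation}
p^2+2p-2=N^2-3,\qquad N=2,3,\dots
\label{eq:exponents}
\end{equation}
All of these exponents are exact. The TG wave function vanishes like $\prod_{i<j}|x_i-x_j|$ when $N$ particles meet, so a short-range $N$-body potential shifts the energy density by an amount proportional to $n^{N+N(N-1)}$. Relative to $n^3$, this is $n^{N^2-3}$.

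The agreement extends to a continuous family of models. Consider the pair potential $\lambda(\lambda-1)/x^2$, whose Fourier transform is a constant plus $-\pi\lambda(\lambda-1)|q|$. We absorb the constant in $e_k$ and add the nonanalytic part to the ansatz as an unrenormalized density-density interaction. The only change in Eq.~(\ref{eq:flow}) is that now $u^2+ku=ne_k''-\pi\lambda(\lambda-1)nk$. Substitution shows that
\begin{equation}
e_k(n)=\lambda^2\left(\frac{\pi^2n^3}{6}+\frac{\pi kn^2}{2}\right),\qquad u=\pi\lambda n
\end{equation}
is a solution. It gives $E/N=\pi^2\lambda^2n^2/6$ and $K=1/\lambda$, which are the exact results for the Calogero-Sutherland gas \cite{Sutherland}.

\subsubsection{Crossover from weak to strong coupling}

For the contact gas at finite coupling we use Eq.~(\ref{eq:ode}). Appendix~\ref{app:bounds} proves the following statement.

\emph{For every $0<\gamma<\infty$ the truncated flow gives a unique Luttinger parameter $K>1$. It decreases strictly with $\gamma$ and satisfies}
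\begin{equation}
\frac{\pi^2}{\gamma}=\frac{2K^2(K-1)}{2K-1}\left[1+\frac{\chi}{(2K-1)^2}\right],\qquad \frac1{4K}<\chi<\frac4{15}.
\label{eq:main}
\end{equation}

At weak coupling the right-hand side is $K^2-K/2+O(1)$, so $K=\pi/\sqrt\gamma+1/4+O(\sqrt\gamma)$. Equation~(\ref{eq:thermo}) then gives
\begin{equation}
\frac{c^2}{gn}\simeq1-\frac{\sqrt\gamma}{2\pi},\qquad \frac{\mu}{gn}\simeq1-\frac{\sqrt\gamma}{\pi},\qquad \frac{E/N}{gn/2}\simeq1-\frac{4\sqrt\gamma}{3\pi},
\end{equation}
in agreement with Lieb and Liniger \cite{LL}.

At strong coupling $K\to1$. The integrals in Eq.~(\ref{eq:thermo}) involve only lower densities, and hence larger $\gamma$, so $\mu$, $P$ and $E/N$ also reach their exact TG values. The limiting values of $\gamma(K-1)$ lie between $15\pi^2/38\approx3.90$ and $2\pi^2/5\approx3.95$. The exact coefficient is $4$.

At intermediate couplings we compare with expansions of the Bethe-ansatz solution \cite{Rweak,Rstrong},
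\begin{align}
\frac{\pi^2}{\gamma K^2}&=1-\alpha+\frac{4-3\zeta(3)}{8}\,\alpha^3+O(\alpha^5),\qquad \alpha=\frac{\sqrt\gamma}{2\pi},\label{eq:weak}\\
K&=\left(1+\frac2\gamma\right)^2-\frac{16\pi^2}{3\gamma^3}+\frac{32\pi^2}{3\gamma^4}+O(\gamma^{-5}).\label{eq:strong}
\end{align}
The two overlap at $\gamma=10$, where both give $K=1.40$. Table~\ref{tab:K} shows the comparison. Since $K$ is monotonic, each bound can be checked by a single substitution in Eq.~(\ref{eq:main}). The largest deviation, about $2\%$, occurs for $\gamma$ between $5$ and $10$, at and beyond the point where the flow of Ref.~\cite{IBW} becomes unstable.

\begin{table}
\caption{Bounds on the Luttinger parameter of the truncated flow from Eq.~(\ref{eq:main}), rounded outwards. The Bethe-ansatz values are from Eq.~(\ref{eq:weak}) for $\gamma\le10$ and Eq.~(\ref{eq:strong}) for $\gamma\ge10$.}
\label{tab:K}
\begin{ruledtabular}
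\begin{tabular}{lcccccc}
$\gamma$ & 1 & 2 & 5 & 10 & 20 & 50\\ \hline
Lower bound ($\chi=4/15$) & 3.435 & 2.537 & 1.768 & 1.417 & 1.211 & 1.081\\
Upper bound ($\chi=1/4K$) & 3.445 & 2.548 & 1.781 & 1.428 & 1.218 & 1.084\\
Bethe ansatz & 3.426 & 2.523 & 1.75 & 1.40 & 1.204 & 1.081
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

Evaluating the FRG flow on shell at every density gives a closed equation for the ground-state energy of a Bose gas. It needs no interpolation between field representations, and it keeps the stiffness and sound velocity consistent with the thermodynamics. Its quadratic truncation reproduces the leading corrections to mean-field theory in one, two and three dimensions. In one dimension it is regular at all couplings and ends at the exact TG equation of state. Reference~\cite{IBW} attributed its failure in that regime to the missing discreteness of the particles. Our results show that, for bulk thermodynamics, the TG limit can be reached without periodic terms in the action.

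The results have definite limits. The exact fixed points were obtained with a sharp cutoff, and we make no such claim for smooth regulators. At finite $\gamma$ the flow is approximate, and the figure of $2\%$ is a comparison at the tabulated couplings rather than a proven uniform bound. We have not treated finite temperatures or correlation functions. Because the construction does not use integrability, natural next applications are one-dimensional gases with finite-range forces and mixtures with unequal masses.

\appendix

\section{Existence of the flow and its dilute limit}
\label{app:exist}

We write $z=u/(2u+k)$ and $\xi=\bar n/n$. All $k$ derivatives are taken at fixed $w$, so $\partial_ku=-z$ and $\partial_k(ku)=2uz$. On $0\le\xi\le1$ we have $0\le\Phi\le1$ and $0<\Phi'\le3$.

At $k=\Lambda$, $n-\bar n=u^2/g>0$. At any scale where $n=\bar n$ we would have $\Phi=1$, and Eqs.~(\ref{eq:gk}) and (\ref{eq:ode}) would give
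\begin{equation}
-\partial_k(n-\bar n)=v_dk^{d-2}(kz-u)+\frac{2uz}{g_k}=\frac{2uz}{g_k}(1-\tilde g_k)>0 .
\end{equation}
The difference therefore cannot reach zero as $k$ decreases. Thus $0<\xi<1$, the solution extends to $k=0$, and
\begin{equation}
\frac wg\le n\le\frac wg+v_d\int_0^\Lambda k^{d-1}z\,\dd k .
\end{equation}
These bounds show that $n\to0$ as $w\to0$, that $n\to\infty$ as $w\to\infty$, and that the integrals in Eq.~(\ref{eq:thermo}) converge.

At fixed $k$ and $n$, both $z$ and $\bar n$ increase with $w$. Hence $\partial n/\partial w$ obeys a linear equation with a positive initial value and a positive source. The source and the coefficient are integrable down to $k=0$, so $\partial n/\partial w$ stays finite and positive. The case $d=1$, $\Lambda=\infty$ is treated directly in Appendix~\ref{app:bounds}.

For the dilute limit we put $n=w/g_k+M$ and $\xi_0=ku/w$, which also lies between $0$ and $1$. Then
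\begin{equation}
z\,\Phi(\xi_0)=\frac{kw}{(k^2+4w)^{3/2}},\qquad \xi-\xi_0=-\frac{\xi g_kM}{w}.
\end{equation}
By the mean value theorem, Eq.~(\ref{eq:ode}) becomes $\partial_kM=S+hM$ with $M(\Lambda)=0$, where
\begin{equation}
S=v_dk^{d-3}w\left[1-\frac{k^3}{(k^2+4w)^{3/2}}\right],\qquad 0\le h\le\frac{6v_dk^{d-1}g_k}{k^2+4w}.
\end{equation}
Here we used $z/w\le2/(k^2+4w)$. Let $M_1(k)=-\int_k^\Lambda S\,\dd q$. Since $S$ and $h$ are non-negative, $M_1\le M\le0$, and $M-M_1=\int_k^\Lambda h|M|\,\dd q$. At $k=0$ it follows that
\begin{equation}
n=\frac wg+v_dw\int_0^\Lambda\frac{k^d\,\dd k}{(k^2+4w)^{3/2}}+\mathcal R,\qquad 0\le\mathcal R\le\int_0^\Lambda h\,|M_1|\,\dd k .
\label{eq:dilute}
\end{equation}
To estimate $M_1$ we use $S\le6v_dk^{d-3}w^2/(k^2+4w)$.

In three dimensions $|M_1|\le Cw^2/(k+\sqrt w)$ with a constant $C$, and $g_k\le g$. Hence $\mathcal R=O(w^2\ln w)$. The explicit integral in Eq.~(\ref{eq:dilute}) equals $(\Lambda^2+8w)/\sqrt{\Lambda^2+4w}-4\sqrt w$. With Eq.~(\ref{eq:g3}) this gives Eq.~(\ref{eq:n3}).

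In two dimensions $|M_1|\le Cw\ln(1+4w/k^2)$. We split the bound on $\mathcal R$ at $k_1=(w\Lambda^2)^{1/4}$. Below $k_1$ we have $g_k=O(1/|\ln w|)$, and the contribution is $O(w/|\ln w|)$. Above $k_1$ it is $O(w^{3/2})$. The explicit integral equals $\ln(\Lambda/\sqrt w)-1+O(w)$. With Eq.~(\ref{eq:g2}) this gives Eq.~(\ref{eq:n2}).

\section{Luttinger parameter of the one-dimensional Bose gas}
\label{app:bounds}

We fix $c=\sqrt w$ and define $\sigma=\pi c/g$, $t=u/c$, $X=\pi n/c$ and $Y=\pi\bar n/c$. As $k$ decreases from infinity to zero, $t$ increases from $0$ to $1$. Using $\partial_ku=-z$ and Eq.~(\ref{eq:g1}), the flow (\ref{eq:ode}) becomes
\begin{equation}
\frac{\dd X}{\dd t}=\frac{XY}{(2X-Y)^2},\qquad Y=t+\sigma(1-t^2),\qquad X(0)=\sigma .
\label{eq:X}
\end{equation}
The final value is $K=X(1)$, and $\sigma K=\pi^2/\gamma$.

The solution is analytic at $t=0$, where
\begin{equation}
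X=\sigma+t-t^3+\frac{3t^4}{2\sigma}+O(t^5).
\label{eq:Xseries}
\end{equation}
Thus $X-Y=\sigma t^2+O(t^3)$ is initially positive. At a later zero its derivative would be $2\sigma t>0$, so there is no such zero. The solution therefore exists on $[0,1]$ with $0<\dd X/\dd t\le1$, and $1<K\le1+\sigma$.

The initial value and the right-hand side of Eq.~(\ref{eq:X}) both increase with $\sigma$. Hence $K$ increases strictly with $\sigma$, and $\sigma K$ increases from zero to infinity. This proves existence, uniqueness and monotonicity for all $\gamma$.

To obtain the bounds we introduce
\begin{equation}
Z=2X-Y,\qquad b=\frac YZ,\qquad r=\frac tZ,\qquad X=\sigma+t\left(\frac{1+b}{2}-\delta\right),
\label{eq:vars}
\end{equation}
where the last relation defines $\delta$. For $0<t\le1$ we have $X>Y\ge t$, and so $0<r\le b<1$. A dot will denote $t\,\dd/\dd t$. Equation~(\ref{eq:X}) reads $\dot X=tb(1+b)/2$, and the definitions give $2\sigma t^2=Z(1-b)+t(1-b+2\delta)$. Therefore
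\begin{equation}
\dot Y=-Z(1-b)+t(b-2\delta),\qquad \dot Z=Z(1-b)+t(b^2+2\delta).
\end{equation}
These lead to an autonomous system in which $\sigma$ no longer appears:
\begin{align}
\dot b&=-(1-b^2)(1-rb)-2(1+b)r\delta,\nonumber\\
\dot r&=r\left[b-r(b^2+2\delta)\right],\nonumber\\
\dot\delta&=-\delta+\tfrac12rb(1-b^2)-(1+b)r\delta .
\end{align}
We now set $\delta=\frac12r(1-b^2)\chi$ and $p=r\chi$, which gives
\begin{align}
\dot b&=-(1-b^2)\left[1-rb+(1+b)rp\right],\label{eq:bdot}\\
\dot\chi&=b-(1+3b)\chi+(3b^2-b-1)p+(1+b)(1-3b)p^2 .\label{eq:chidot}
\end{align}

From Eq.~(\ref{eq:Xseries}), $b=1-2t^2+4t^3/\sigma+O(t^4)$, $r=t/\sigma+O(t^2)$ and $\delta=t^3/2\sigma+O(t^4)$. Thus $\chi$ is analytic at $t=0$, with $\chi(0)=1/4$. Equation~(\ref{eq:chidot}) at order $t$ then gives $\chi=1/4+t/20\sigma+O(t^2)$. For small $t>0$ we therefore have
\begin{equation}
\frac{b}{2(1+b)}<\chi<\frac4{15}.
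\label{eq:strip}
\end{equation}
We show that neither boundary can be reached.

On the upper boundary $0<p<1$, and
\begin{equation}
\dot\chi=\frac{3b-4}{15}+(3b^2-b-1)p+(1-2b-3b^2)p^2 .
\end{equation}
At fixed $p$ this is convex in $b$, so it suffices to examine the end points. At $b=0$ it equals $-4/15-p+p^2<0$. At $b=1$ it equals $-1/15+p-4p^2\le-1/15+1/16<0$. Hence $\dot\chi<0$ on this boundary.

On the lower boundary, $L\equiv2(1+b)\chi-b$ vanishes and $(1+b)p=rb/2$. Equations~(\ref{eq:bdot}) and (\ref{eq:chidot}) give
\begin{align}
\dot L&=2(1+b)\dot\chi-\frac{\dot b}{1+b}=(1-b^2)\left(1-2rb+\tfrac12r^2b\right)+rb^3(1-r)\nonumber\\
&\ge(1-b)\left[(1+b)\left(1-2rb+\tfrac12r^2b\right)+rb^3\right],
\end{align}
where we used $r\le b$. The $r$ derivative of the square bracket is $b[(1+b)(r-2)+b^2]$, which is negative for $r\le1$. The bracket thus exceeds its value at $r=1$, which is $(1-b)(1+b/2-b^2)>0$. Hence $\dot L>0$ on this boundary.

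The flow points inwards on both boundaries, so Eq.~(\ref{eq:strip}) holds up to $t=1$. There $Y=1$ and $X=K$, so $r=b=1/(2K-1)$ and $b/[2(1+b)]=1/4K$. The last relation in Eq.~(\ref{eq:vars}) becomes
\begin{equation}
\sigma=K-\frac{K}{2K-1}+\frac{2K(K-1)}{(2K-1)^3}\,\chi .
\end{equation}
Multiplying by $K$ and using $\sigma K=\pi^2/\gamma$ gives Eq.~(\ref{eq:main}).

\end{document}
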